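\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\F}{\mathbf F}
\newcommand{\R}{\mathbb R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Critical Green's function estimates]{Critical Green's function estimates for the linearized Monge--Amp\`ere operator on arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

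\begin{abstract}
We prove the critical weak $L^{n/(n-1)}$ estimate for the Monge--Amp\`ere gradient of the Green's function of the linearized Monge--Amp\`ere operator in all dimensions $n\ge2$. It holds on every open subset of every bounded convex domain, with no boundary assumption on the potential. For $n\geq3$, only a lower bound on the Hessian determinant is required. For $n=2$, with two-sided bounds, the estimate has no logarithmic loss, which answers a question of Gu and Le. An example shows that the logarithm is necessary if the upper bound is dropped. Applications include a Sobolev inequality with no doubling condition, endpoint maximum principles, and global H\"older estimates when the domain and the boundary values of the potential are only $C^{1,\gamma}$ with $\gamma>1-2/n$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with critical estimates for the Green's function of the linearized Monge--Amp\`ere operator, and with their consequences for the equation
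\begin{equation}\label{eq}
L_uv:=D_i(U^{ij}D_jv)=\diver\F+\mu .
\end{equation}
Here and below, $\Omega\subset\R^n$ $(n\ge2)$ is a bounded convex domain, $u\in C^3(\Omega)$ is convex, and $U=(\det D^2u)(D^2u)^{-1}$. Since $U$ is divergence free, we also have $L_u=U^{ij}D_{ij}$. We assume either the one-sided bound
\begin{equation}\label{low}
\det D^2u\geq\lambda>0\quad\text{in }\Omega,
\end{equation}
or the usual two-sided bound
\begin{equation}\label{two}
0<\lambda\le\det D^2u\le\Lambda\quad\text{in }\Omega .
\end{equation}
Neither condition controls the eigenvalues of $U$. The gradient and the measure adapted to $L_u$ are
\[
\nabla_uv:=(D^2u)^{-1/2}Dv,\qquad dm_u:=\det D^2u\,dx,
\]
so that $U^{ij}D_ivD_jv\,dx=|\nabla_uv|^2\,dm_u$.

\medskip
The regularity theory of $L_u$ rests on the Harnack inequality of Caffarelli and Guti\'errez \cite{CG}. The Green's function $g_V$ of $L_u$ in an open set $V$, and the related Sobolev inequalities, were studied by Tian--Wang \cite{TW}, Maldonado \cite{M13,M17} and Le \cite{L16,Le24}, under \eqref{two} or under conditions of doubling type on $m_u$. Interior H\"older estimates for \eqref{eq} were proved by Wang \cite{W} when $(D^2u)^{1/2}\F\in L^q$ with $q>n$, and by Cui--Wang--Zhou \cite{CWZ} for measures $\mu$ with controlled growth on sections.

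\medskip
The closest work to the present one is that of Gu and Le \cite{GL}. Under \eqref{two}, for $V$ contained in a section of height $h$, they proved
\begin{equation}\label{GLest}
|\{x\in V:|\nabla_ug_V(x,y)|>t\}|\le
\begin{cases}Ct^{-2}(h+\log\max\{t,1\})&\text{if }n=2,\\ Ct^{-\frac n{n-1}}&\text{if }n\ge3,\end{cases}
\end{equation}
in two situations. In \cite[Theorem 2.1]{GL}, $V$ is a section whose double is compactly contained in $\Omega$. In \cite[Theorem 2.2]{GL}, $V$ satisfies an exterior cone condition, $\Omega$ satisfies a uniform interior ball condition, and $u\in C^{1,1}(\overline\Omega)$ separates quadratically from its tangent planes on $\p\Omega$; the constant then depends on this boundary structure. From \eqref{GLest} they derived global H\"older estimates for \eqref{eq} when $\p\Omega$ and $u|_{\p\Omega}$ are $C^3$. They also raised the problem of removing the logarithm \cite[Remark 2.5(3)]{GL}.

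\medskip
Several related results have appeared since. Cui, Gu, Le, Wang and Zhou \cite{CGLWZ} estimated the Euclidean gradient of $g_V$ and obtained H\"older estimates for bounded fields $\F$. They assume \eqref{two}, and $C^3$ boundary data for the global H\"older estimate. Wang and Zhou \cite{WZ} proved interior $C^{1,\alpha}$ estimates for $L_uv=0$ in the plane under \eqref{two}. Rakshit and Wu \cite{RW} used the classical Aleksandrov--Bakelman--Pucci (ABP) estimate to get a Sobolev inequality without the geometry of sections, with the subcritical exponent $2n/(n-1)$.

\medskip
We improve \eqref{GLest} in three ways. The logarithm is removed. All boundary assumptions on $V$, $\Omega$ and $u$ are removed. Finally, when $n\ge3$, the upper bound $\Lambda$ is removed, so that $m_u$ need not be doubling. We also show that in the plane one cannot remove both the logarithm and the upper bound.

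\medskip
The statements use the following notions.

\begin{defn}[Sections]
For $x\in\Omega$ and $h>0$, let $\ell_x(z):=u(x)+Du(x)\cdot(z-x)$ and
\[
S_u(x,h):=\{z\in\Omega:u(z)<\ell_x(z)+h\},\qquad \bar h(x):=\sup\{h>0:S_u(x,h)\Subset\Omega\}.
\]
Sections are open and convex, and they are allowed to reach $\p\Omega$.
\end{defn}

\begin{defn}[Green's function]\label{Gdef}
If $V\Subset\Omega$ is open and smooth, then $L_u$ is uniformly elliptic in $V$, and $g_V(\cdot,y)$ is the usual solution of $-L_ug=\delta_y$ in $V$, $g=0$ on $\p V$. For an arbitrary open $V\subset\Omega$, we let $g_V$ be the increasing limit of $g_{V_j}$ along an exhaustion by smooth open sets $V_j\Subset V$. In the situations of \cite{GL}, this is the Green's function used there.
\end{defn}

\medskip
{\bf Notation.} Gradients of $g_V(x,y)$ are taken in $x$, and $|E|$ is the Lebesgue measure of $E$. Lorentz spaces refer to Lebesgue measure:
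\[
\|f\|_{L^{p,\infty}}=\sup_{t>0}t\,|\{|f|>t\}|^{1/p},\qquad \|f\|_{L^{p,1}}=p\int_0^\infty|\{|f|>t\}|^{1/p}\,dt.
\]
For a function $\mu\ge0$ we write $\mu(E)=\int_E\mu\,dx$. Unless otherwise indicated, $c$ and $C$ are positive constants depending only on $n,\lambda,\Lambda$.

\medskip
The results are stated in Section \ref{sec_res}. Section \ref{sec_pre} contains background and the key estimate. The Green's function is estimated under \eqref{low} in Section \ref{sec_low} and under \eqref{two} in Section \ref{sec_two}. The planar example is built in Section \ref{sec_ex}. Sections \ref{sec_max} and \ref{sec_H} treat maximum principles and global H\"older estimates.

\section{Statement of the main results}\label{sec_res}

\subsection{Lorentz space estimates on arbitrary domains}
The first result needs only the lower bound on the determinant.

\begin{thm}\label{thmA}
Assume \eqref{low}. Let $V\subset\Omega$ be open, $y\in V$ and $g=g_V(\cdot,y)$.
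\begin{enumerate}
\item[(i)] If $n\ge3$, then for all $t>0$,
\begin{align}
m_u(\{x\in V:g>t\})&\le C(n)\lambda^{-\frac1{n-2}}\,t^{-\frac n{n-2}},\label{A1}\\
m_u(\{x\in V:|\nabla_ug|>t\})&\le C(n)\lambda^{-\frac1{2(n-1)}}\,t^{-\frac n{n-1}}.\label{A2}
\end{align}
In particular, $\|g\|_{L^{\frac n{n-2},\infty}(V)}+\|\nabla_ug\|_{L^{\frac n{n-1},\infty}(V)}\le C(n,\lambda)$.
\item[(ii)] If $n=2$ and $m_u(V)<\infty$, then for all $t>0$, with an absolute constant $C$,
\begin{equation}\label{A3}
m_u(\{x\in V:|\nabla_ug|>t\})\le C\lambda^{-1/2}\,t^{-2}\log\big(e+\lambda^{1/2}m_u(V)t^2\big).
\end{equation}
\end{enumerate}
\end{thm}

The potentials $u=a|x|^2/2$ show that the powers of $t$ and $\lambda$ in (i) are optimal. Under the two-sided bound, the critical estimate holds in the plane as well.

\begin{thm}\label{thmB}
Let $n=2$ and assume \eqref{two}. Then for every open $V\subset\Omega$ and every $y\in V$,
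\[
\|(D^2u)^{-1/2}D_xg_V(\cdot,y)\|_{L^{2,\infty}(V)}\le C(\lambda,\Lambda).
\]
\end{thm}

The next result shows that \eqref{A3} is sharp, and that the constant in Theorem \ref{thmB} must depend on $\Lambda$, even for an interior section with the pole at its center.

\begin{thm}\label{thmC}
There is an absolute constant $c>0$ with the following property. For each integer $N\ge1$ there is a convex $u\in C^\infty(\R^2)$, equal to $|x|^2/2$ near $0$ and outside $B_{3/4}$, such that $\det D^2u\ge1/2$ and
\[
|\{x\in B_1:|\nabla_ug_{B_1}(x,0)|>t\}|\ge cNt^{-2}\qquad\text{for }t=2^N/(4\pi).
\]
Here $B_1=S_u(0,1/2)$ and $m_u(B_1)=\pi$.
\end{thm}

\subsection{Applications to linearized Monge--Amp\`ere equations}
The estimate behind Theorem \ref{thmA} also gives the Monge--Amp\`ere Sobolev inequality with the critical exponent and no doubling condition.

\begin{cor}\label{Sob}
Let $n\ge3$ and assume \eqref{low}. Then for all $v\in C^1_c(\Omega)$,
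\[
\Big(\int_\Omega|v|^{\frac{2n}{n-2}}\,dm_u\Big)^{\frac{n-2}n}\le C(n)\lambda^{-1/n}\int_\Omega U^{ij}D_ivD_jv\,dx .
\]
\end{cor}

Next come maximum principles with data in the endpoint Lorentz spaces.

\begin{thm}\label{thmD}
Let $V\subset\Omega$ be open, $\F\in W^{1,n}_{\rm loc}(V;\R^n)$ and $\mu\in L^n_{\rm loc}(V)$. Let $v\in W^{2,n}_{\rm loc}(V)\cap C(\overline V)$ satisfy $-L_uv\le\diver\F+\mu$ in $V$.
\begin{enumerate}
\item[(i)] If $n\ge3$ and \eqref{low} holds, then
\[
\sup_Vv\le\sup_{\p V}v+C(n,\lambda)\Big(\|(D^2u)^{1/2}\F\|_{L^{n,1}(V)}+\|\mu^+\|_{L^{n/2,1}(V)}\Big).
\]
\item[(ii)] Let $n\ge2$ and assume \eqref{two}. Suppose that, for some $M_0\ge0$ and $\e>0$, we have $\mu^+(V\cap S_u(z,s))\le M_0s^{\frac{n-2}2+\e}$ for all $z\in\Omega$ and $s>0$. Then
\[
\sup_Vv\le\sup_{\p V}v+C\|(D^2u)^{1/2}\F\|_{L^{n,1}(V)}+C(n,\lambda,\Lambda,\e)M_0\big(\sup_V\bar h\big)^\e .
\]
\end{enumerate}
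\end{thm}

The last result extends \cite[Theorem 2.4]{GL}, where $\p\Omega$ and $u|_{\p\Omega}$ are $C^3$ and $u\in C^{1,1}(\overline\Omega)$.

\begin{thm}\label{thmE}
Let $1-2/n<\gamma\le1$. Assume that $\p\Omega\in C^{1,\gamma}$ and that each point of $\p\Omega$ lies on the boundary of a ball of radius $R$ containing $\Omega$. Let $u\in C(\overline\Omega)\cap C^3(\Omega)$ satisfy \eqref{two}, with $u|_{\p\Omega}\in C^{1,\gamma}(\p\Omega)$. Let $\F\in W^{1,n}_{\rm loc}(\Omega;\R^n)$ and $\mu\in L^n_{\rm loc}(\Omega)$ satisfy, for some $q>n$, $M_0\ge0$ and $\e>0$,
\[
(D^2u)^{1/2}\F\in L^q(\Omega;\R^n),\qquad |\mu|(S_u(z,s))\le M_0s^{\frac{n-2}2+\e}\quad\text{for all }z\in\Omega,\ s>0 .
\]
If $v\in W^{2,n}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ solves \eqref{eq} and $v|_{\p\Omega}=\phi\in C^\alpha(\p\Omega)$ with $\alpha\in(0,1)$, then
\[
\|v\|_{C^\beta(\overline\Omega)}\le C\big(\|\phi\|_{C^\alpha(\p\Omega)}+\|(D^2u)^{1/2}\F\|_{L^q(\Omega)}+M_0\big).
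\]
Here $\beta\in(0,1)$ depends only on $n,\lambda,\Lambda,q,\e,\alpha,\gamma$. The constant $C$ depends in addition on $R$, $\|u\|_{C^{1,\gamma}(\p\Omega)}$ and the $C^{1,\gamma}$ character of $\p\Omega$.
\end{thm}

\subsection{Comments}

\begin{rem} We compare the applications with earlier ones.
\begin{enumerate}
\item If $V\subset S_u(x_0,h)$, one may apply Theorem \ref{thmD}(ii) with $S_u(x_0,h)$ in place of $\Omega$. Then $\bar h\le Ch$ by the volume estimates below. This gives the bound of \cite[Proposition 5.3(ii)]{GL} without its boundary assumptions.
\item Theorem \ref{thmD}(ii) extends the endpoint Harnack inequality \cite[Theorem 2.3(i)]{GL} to $n=2$; see Corollary \ref{Har}.
\item Theorem \ref{thmE} and the global estimate of \cite{CGLWZ} do not contain each other: the latter treats unweighted fields $\F$, with $C^3$ data.
\item The exponent $1-2/n$ is the threshold for strict convexity found by Urbas \cite{U} and Caffarelli \cite{C}. We do not claim that it is optimal for Theorem \ref{thmE}.
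\end{enumerate}
\end{rem}

\begin{rem} We indicate the methods and their origins.
\begin{enumerate}
\item The main new tool is Proposition \ref{key}. It is an ABP argument in which $u$ itself serves as the paraboloid, in the tradition of \cite{CG,Cab,S}. The point is that the admissible slopes fill a multiple of the polar body of a section. Thus only an \emph{upper} bound on the volume of sections is needed, and this follows from \eqref{low} even for sections that reach $\p\Omega$.
\item Passing from such an estimate to weak bounds for $g$ and to Sobolev inequalities is classical; see \cite{Car,BCLS}. The passage from $g$ to $\nabla_ug$ in Theorem \ref{thmA} is that of \cite[Proposition 3.10]{GL}.
\item For Theorem \ref{thmB} we prove higher integrability of $\nabla_ug$ on annuli by Gehring's method \cite{G}. The Poincar\'e-type step is in the spirit of Maldonado \cite{M14}. For smooth $u$, this local higher integrability could also be deduced from \cite{WZ} and \cite{DFS,Sch}. The boundary is handled by a variant of a barrier of Le and Savin \cite{LS}, modified so that quadratic separation is not needed.
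\item Theorem \ref{thmC} uses a second-order laminate, a standard device in convex integration \cite{MS}. Concentration of the Hessian under a one-sided determinant bound was exhibited by Mooney \cite{Mo}.
\end{enumerate}
\end{rem}

\section{Preliminaries and a key estimate}\label{sec_pre}

We first list the known facts that will be used. Those on sections are all interior results; see \cite{C,GH} and \cite[Chapter 5]{Le24}. The Hessian bound in (b) is due to De Philippis--Figalli--Savin \cite{DFS} and Schmidt \cite{Sch}, and (e) is the Harnack inequality of \cite{CG}.

\begin{prop}\label{sec}
Assume \eqref{two} and let $x\in\Omega$.
\begin{enumerate}
\item[(a)] $|S_u(x,h)|\le Ch^{n/2}$ for all $h>0$, and $|S_u(x,h)|\ge ch^{n/2}$ if $h\le\bar h(x)$.
\item[(b)] If $h\le\bar h(x)$, there is a matrix $A$ with $\det A=1$ such that the function $\tilde u(z):=h^{-1}(u-\ell_x)(x+h^{1/2}Az)$ satisfies \eqref{two} and, for some $\e_0(n,\lambda,\Lambda)>0$,
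\[
\{\tilde u<1\}\subset B_C,\qquad \sup_{\{\tilde u<1/2\}}|D\tilde u|\le C,\qquad\int_{\{\tilde u<1/2\}}|D^2\tilde u|^{1+\e_0}\,dz\le C .
\]
\item[(c)] There is $p_1(n,\lambda,\Lambda)\ge1$ such that the following holds when $2h<\bar h(x)$ and $0<r<s\le1$. If $z\in S_u(x,rh)$, then $S_u(z,c(s-r)^{p_1}h)\subset S_u(x,sh)$. If $z\in S_u(x,h)\setminus S_u(x,sh)$, then $S_u(z,c(s-r)^{p_1}h)\cap S_u(x,rh)=\emptyset$.
\item[(d)] There is $\theta_0(n,\lambda,\Lambda)\ge1$ such that $S_u(x,h)\subset S_u(z,\theta_0h)$ whenever $2h<\bar h(x)$ and $z\in S_u(x,h)$.
\item[(e)] If $h\le\bar h(x)$, $0<\tau<1$, and $v\ge0$ solves $L_uv=0$ in $S_u(x,h)$, then
\[
\sup_{S_u(x,\tau h)}v\le C(n,\lambda,\Lambda,\tau)\inf_{S_u(x,\tau h)}v .
\]
\end{enumerate}
\end{prop}

Part (e) is usually stated for one fixed $\tau$. The general case follows by a chain argument, because in (b) every point of $\{\tilde u<\tau\}$ is the center of a section of height $c(\tau)$ compactly contained in $\{\tilde u<1\}$. We refer to the change of variables in (b) as \emph{normalizing} $S_u(x,h)$. It preserves solutions of $L_uv=0$ and multiplies $|\nabla_uv|$ by $h^{1/2}$.

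\medskip
We call $(\Omega,u)$ \emph{regular} if $u$ is $C^3$ in a neighborhood of $\overline\Omega$. Under \eqref{low}, $L_u$ is then uniformly elliptic with $C^1$ coefficients. If moreover $V\subset\Omega$ is smooth or convex, the following properties are classical; see \cite{GW} and \cite[Chapter 14]{Le24}.
\begin{itemize}
\item The function $g_V$ is nonnegative, symmetric, and increasing in $V$.
\item The function $g=g_V(\cdot,y)$ is $C^2$ in $V\setminus\{y\}$, vanishes continuously on $\p V$, tends to $\infty$ at $y$, and lies in $W_0^{1,s}(V)$ for $s<n/(n-1)$. If $y\in V'\subset V$, then $g-g_{V'}(\cdot,y)$ extends to a solution of $L_uw=0$ in $V'$.
\item For $\varphi\in L^n(V)$, the function $w(y)=\int_Vg_V(x,y)\varphi(x)\,dx$ is the solution in $W^{2,n}_{\rm loc}(V)\cap C(\overline V)$ of $-L_uw=\varphi$, $w|_{\p V}=0$. It is $C^2$ wherever $\varphi$ is $C^1$.
\end{itemize}
Testing the equation with truncations of $g$, as in \cite[Proposition 3.10]{GL}, gives
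\begin{equation}\label{energy}
\int_{\{a\le g\le b\}}|\nabla_ug|^2\,dm_u=b-a\qquad(0\le a<b<\infty).
\end{equation}

\begin{rem}\label{red}
It suffices to prove Theorems \ref{thmA} and \ref{thmB} when $(\Omega,u)$ is regular and $V\Subset\Omega$ is smooth. Indeed, let $V_j$ be as in Definition \ref{Gdef}. The classical ABP estimate \cite[Theorem 9.1]{GT} bounds $\int g_{V_j}(x,y)\,dx$ independently of $j$. By local elliptic estimates, $g_{V_j}(\cdot,y)\to g_V(\cdot,y)$ in $C^1_{\rm loc}(V\setminus\{y\})$. By Fatou's lemma, bounds for the distribution functions pass to the limit. Finally, for fixed $j$ we may replace $\Omega$ by a convex $\Omega'$ with $V_j\Subset\Omega'\Subset\Omega$.
\end{rem}

We now prove the key estimate. It does not use Proposition \ref{sec}.

\begin{prop}\label{key}
Assume \eqref{low}. Let $E\subset\Omega$ be open, and let $w\in C^2(E)\cap C(\overline E)$ satisfy $-L_uw\le\det D^2u$ in $E$ and $w\le0$ on $\p E$. Then, for some $C_0(n)\geq1$,
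\[
\sup_Ew\le K\,m_u(E)^{2/n},\qquad K:=C_0(n)\lambda^{-1/n}.
\]
\end{prop}

\begin{proof}
Assume that $H:=\max_{\overline E}w>0$. After translating and subtracting an affine function from $u$, we have $0\in E$, $w(0)=H$, and $u\ge u(0)=0$. Let $S=\{x\in\Omega:u(x)<H\}$.

\medskip\noindent
{\bf Step 1:} A large set of slopes. By John's lemma there are $z\in\R^n$, $r>0$ and a matrix $A$ with $\det A=1$ such that
\[
z+AB_r\Subset S\subset z+AB_{2nr}.
\]
The quadratic $H+\frac12\lambda^{1/n}(|A^{-1}(x-z)|^2-r^2)$ has Hessian determinant $\lambda$ and lies above $u$ on the boundary of $z+AB_r$. By the comparison principle it lies above $u$ at $z$. As $u(z)\geq0$, we get $r^2\le2\lambda^{-1/n}H$.

Since $0\in S$, we have $S\subset AB_{4nr}$. Hence the set $P:=\{p:|A^Tp|<H/(8nr)\}$ satisfies
\begin{equation}\label{Pvol}
|P|\ge c(n)\lambda^{1/2}H^{n/2},\qquad p\cdot x\le H/2\quad\text{for }p\in P,\ x\in S .
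\end{equation}
We claim that
\begin{equation}\label{slope}
u(x)-p\cdot x\ge-H/2\qquad\text{for all }p\in P,\ x\in\Omega .
\end{equation}
For $x\in S$ this follows from \eqref{Pvol}. If $x\in\Omega\setminus S$, convexity gives $sx\in S$ for $0<s<H/u(x)$. Thus $p\cdot x\le u(x)/2$, and \eqref{slope} holds again.

\medskip\noindent
{\bf Step 2:} The contact set. Let $p\in P$. The function $u-w-p\cdot x$ equals $-H$ at $0$. By \eqref{slope}, its lower limit at every point of $\p E$ is at least $-H/2$. So it attains its minimum in $E$. Therefore
\[
P\subset D(u-w)(\Gamma),\qquad\Gamma:=\{x\in E:D^2(u-w)(x)\ge0\}.
\]
On $\Gamma$, the matrix $(D^2u)^{-1/2}D^2(u-w)(D^2u)^{-1/2}$ is nonnegative, with trace $n-L_uw/\det D^2u\le n+1$. Its determinant is therefore at most $(1+1/n)^n\le e$. The area formula gives
\[
|P|\le\int_\Gamma\det D^2(u-w)\,dx\le e\,m_u(E).
\]
Together with \eqref{Pvol}, this proves the proposition.
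\end{proof}

By the representation formula, if $(\Omega,u)$ is regular and $E\subset\Omega$ is smooth or convex, then
\begin{equation}\label{mass}
\int_Eg_E(x,y)\,dm_u(x)\le K\,m_u(E)^{2/n}\qquad\text{for all }y\in E .
\end{equation}

\section{Lorentz space estimates under a one-sided bound}\label{sec_low}

In this section we prove Theorem \ref{thmA} and Corollary \ref{Sob}. The constant $K$ is that of Proposition \ref{key}.

\begin{proof}[Proof of Theorem \ref{thmA}]
We work in the setting of Remark \ref{red}. Put
\[
a(t):=m_u(\{g>t\}),\qquad J(t):=\int_V(g-t)^+\,dm_u=\int_t^\infty a(s)\,ds .
\]
The function $J$ is positive and Lipschitz, with $J'=-a$ almost everywhere.

\medskip\noindent
{\bf Step 1:} Two basic inequalities. Given $s>t>0$, choose a smooth open set $E$ with $\{g\ge s\}\subset E\Subset\{g>t\}$, where $g(y)=\infty$. The function $g-g_E(\cdot,y)$ solves $L_uw=0$ in $E$ and is less than $s$ on $\p E$. Hence $(g-s)^+\le g_E(\cdot,y)\chi_E$, and \eqref{mass} gives $J(s)\le Ka(t)^{2/n}$. Letting $s\downarrow t$, we find
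\begin{equation}\label{ode}
J(t)\le Ka(t)^{2/n}.
\end{equation}
Also, by \eqref{energy} and Chebyshev's inequality on $\{g\le k\}$,
\begin{equation}\label{split}
m_u(\{|\nabla_ug|>t\})\le kt^{-2}+a(k)\qquad\text{for all }k,t>0 .
\end{equation}

\medskip\noindent
{\bf Step 2:} The case $n\ge3$. By \eqref{ode}, $(J^{1-n/2})'\ge\frac{n-2}2K^{-n/2}$ almost everywhere. Integration gives $J(t)\le C(n)K^{\frac n{n-2}}t^{-\frac2{n-2}}$. Since $a(t)\le2J(t/2)/t$, this proves \eqref{A1}. Taking $k=\lambda^{-\frac1{2(n-1)}}t^{\frac{n-2}{n-1}}$ in \eqref{split} proves \eqref{A2}. The Lorentz bounds follow from $|E|\le m_u(E)/\lambda$.

\medskip\noindent
{\bf Step 3:} The case $n=2$. Now \eqref{ode} gives $J'\le-J/K$ and $J(0)\le Km_u(V)$, so $J(t)\le Km_u(V)e^{-t/K}$. For $t\ge K$ we have $Ka(t)\le J(t-K)$. Hence
\[
a(t)\le m_u(V)e^{1-t/K},
\]
and this bound is trivial for $t<K$. Taking $k=K\log(e+m_u(V)t^2/K)$ in \eqref{split} proves \eqref{A3}.
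\end{proof}

\begin{proof}[Proof of Corollary \ref{Sob}]
Let $E\Subset\Omega$ be smooth. Let $\sigma$ be the first Dirichlet eigenvalue of $-L_u\psi=\sigma\psi\det D^2u$ in $E$, with an eigenfunction $\psi\ge0$ such that $\max\psi=1$. Proposition \ref{key}, applied to $\psi/\sigma$, gives $1/\sigma\le Km_u(E)^{2/n}$. Letting $E$ shrink to the support, we obtain for every Lipschitz $\varphi$ with compact support in $\Omega$
\[
\int\varphi^2\,dm_u\le K\,m_u(\supp\varphi)^{2/n}\int|\nabla_u\varphi|^2\,dm_u .
\]
Apply this to $v_k=\min\{(|v|-2^k)^+,2^k\}$, $k\in\mathbb Z$. Let $p=\frac{2n}{n-2}$, $b_k=2^{pk}m_u(\{|v|\ge2^k\})$ and $B=\sum_kb_k<\infty$. Since $2p/n=p-2$, we get
\[
b_{k+1}\le2^pK\,b_k^{2/n}\int|\nabla_uv_k|^2\,dm_u .
\]
Summing in $k$ gives $B\le2^pKB^{2/n}\int|\nabla_uv|^2\,dm_u$. As $\int|v|^p\,dm_u\le2^pB$, the result follows.
\end{proof}

\section{The critical estimate in dimension two}\label{sec_two}

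In this section we prove Theorem \ref{thmB}. Throughout, \eqref{two} holds and $(\Omega,u)$ is regular.

\subsection{Pointwise bounds without boundary assumptions}
The two lemmas of this subsection hold for all $n\geq2$. The first says that a solution feels the boundary as soon as a section touches it.

\begin{lem}\label{kill}
There is $\theta=\theta(n,\lambda,\Lambda)\in(0,1)$ with the following property. Let $y\in\Omega$ and $Q=S_u(y,2\bar h(y))$. Let $w\in C^2(Q)\cap C(\overline Q)$ satisfy $L_uw=0$ and $w\le1$ in $Q$, and $w\le0$ on $\p Q\cap\p\Omega$. Then $w\le\theta$ in $\overline{S_u(y,\bar h(y)/4)}$.
\end{lem}

\begin{proof}
Normalize $S_u(y,\bar h(y))$, so that $y=0$, $u\ge u(0)=0$ and $\bar h(0)=1$. By convexity, $Q\subset2\{u<1\}\subset B_\rho$ with $\rho=\rho(n,\lambda,\Lambda)$. There is $z\in\p\Omega$ with $u(z)=1$. After a rotation, $\ell(x):=x_n-z_n\ge0$ in $\Omega$, and $\ell\le2\rho$ in $Q$. Write $x=(x',x_n)$ and set
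\[
b:=u+\delta(\rho^2-|x'|^2)+M\ell(2\rho-\ell),\qquad\delta:=\frac1{4\rho^2},\quad M:=\Lambda\delta^{1-n}.
\]
With $f=\det D^2u$, the arithmetic--geometric mean inequality gives
\[
L_ub=nf-2\operatorname{tr}\big(U\diag(\delta,\dots,\delta,M)\big)\le nf-2n(f^{n-1}\Lambda)^{1/n}\le0 .
\]
Moreover $b\ge u\ge0$ on $\overline Q$, and $u=2$ on $\p Q\cap\Omega$. By the maximum principle, $w\le b/2$ in $Q$.

Let $\sigma=\min\{1/2,1/(8M\rho^2)\}$ and $x_*=(1-\sigma)z$. Then $u(x_*)\le1-\sigma$ and $\ell(x_*)\le\sigma\rho$. Hence $b(x_*)\le3/2$, and so $1-w(x_*)\ge1/4$. Now apply Proposition \ref{sec}(e) to $1-w$ in $\{u<1\}$, with $\tau=1-\sigma/2$.
\end{proof}

\begin{lem}\label{point}
Let $y\in\Omega$, $g=g_\Omega(\cdot,y)$, $h_j=4^{-j}\bar h(y)$ and $S_j=S_u(y,h_j)$. Then
\begin{equation}\label{pt}
g\le Ch_0^{1-\frac n2}+C\sum_{j\ge1}h_j^{1-\frac n2}\chi_{S_j}\qquad\text{in }\Omega\setminus\{y\}.
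\end{equation}
If $n=2$, then in addition
\begin{equation}\label{oscg}
\osc_{\overline{S_j}\setminus S_{j+1}}g\le C\qquad\text{for all }j\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Let $Q=S_u(y,2h_0)$ and $g_Q=g_Q(\cdot,y)$. By \eqref{mass} and Proposition \ref{sec}(a), $\int_Qg_Q\,dx\le Ch_0$. If $x\in\p S_1$, then $S_u(x,2ch_0)\subset S_u(y,h_0/3)\setminus\{y\}$ by Proposition \ref{sec}(c). The Harnack inequality gives $g_Q(x)\le Cg_Q$ on $S_u(x,ch_0)$, a set of measure comparable to $h_0^{n/2}$. Hence $g_Q\le Ch_0^{1-n/2}$ on $\p S_1$.

Let $M=\max_{\p S_1}g$. By the maximum principle, $g\le M$ outside $S_1$. So Lemma \ref{kill} applies to $(g-g_Q)/M$ and gives $M\le Ch_0^{1-n/2}+\theta M$. This proves the first of the estimates
\begin{equation}\label{pt2}
g\le Ch_0^{1-\frac n2}\ \text{ in }\Omega\setminus S_1,\qquad g_{S_j}(\cdot,y)\le Ch_j^{1-\frac n2}\ \text{ in }S_j\setminus S_{j+1}\quad(j\ge1).
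\end{equation}
The second is the first one applied to the convex domain $S_j$ in place of $\Omega$.

The function $w_j=g-g_{S_j}(\cdot,y)$ solves $L_uw_j=0$ in $S_j$ and equals $g$ on $\p S_j$. Thus $g\le\max_{\p S_j}g+Ch_j^{1-n/2}$ in $S_j\setminus S_{j+1}$, and \eqref{pt} follows by induction.

Let $n=2$ and $\omega_j=\osc_{\p S_j}g=\osc_{S_j}w_j$. The Harnack inequality gives $\osc_{S_{j+1}}w_j\le\theta'\omega_j$ with $\theta'(\lambda,\Lambda)<1$. By \eqref{pt2}, $\omega_1\le C$ and $\omega_{j+1}\le\theta'\omega_j+C$. Hence $\omega_j\le C$ for all $j\geq1$, and \eqref{oscg} follows from \eqref{pt2}.
\end{proof}

\subsection{Higher integrability on annuli}
For the rest of this section, $n=2$. We begin with a reverse H\"older inequality.

\begin{lem}\label{RH}
There is $q_0=q_0(\lambda,\Lambda)\in(1,2)$ such that, if $8\tau\le\bar h(x)$ and $v\in C^2(S_u(x,4\tau))$ solves $L_uv=0$, then
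\[
\Big(\fint_{S_u(x,\tau)}|\nabla_uv|^2\Big)^{1/2}\le C\Big(\fint_{S_u(x,4\tau)}|\nabla_uv|^{q_0}\Big)^{1/q_0}.
\]
\end{lem}

\begin{proof}
Normalize $S_u(x,8\tau)$. Write $\Sigma_s=\{u<s\}$ and $\omega=\osc_{\Sigma_{1/4}}v$. For $1/4<s<1/2$, the set $\p\Sigma_s$ is a closed curve, so the maximum principle gives $\omega\le\int_{\p\Sigma_s}|Dv|\,d\mathcal H^1$. Integrate in $s$, and use the coarea formula, H\"older's inequality and Proposition \ref{sec}(b):
\begin{equation}\label{RH1}
\omega\le4\int_{\Sigma_{1/2}}|Dv||Du|\le C\int_{\Sigma_{1/2}}|D^2u|^{1/2}|\nabla_uv|\le C\|\nabla_uv\|_{L^{q_0}(\Sigma_{1/2})},
\end{equation}
where $q_0=(2+2\e_0)/(1+2\e_0)$.

Next, $W=\frac12\big(\omega^2-(v-v(0))^2\big)$ satisfies $0\le W\le\omega^2$ and $-L_uW=UDv\cdot Dv$ in $\Sigma_{1/4}$. Green's identity gives
\[
\int_{\Sigma_{1/4}}\big(\tfrac14-u\big)UDv\cdot Dv=\int_{\Sigma_{1/4}}WL_uu-\int_{\p\Sigma_{1/4}}W\frac{UDu\cdot Du}{|Du|}\,d\mathcal H^1\le C\omega^2 .
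\]
Thus $\int_{\Sigma_{1/8}}|\nabla_uv|^2\le C\omega^2$. We conclude by \eqref{RH1} and the volume estimates.
\end{proof}

\begin{lem}\label{Meyers}
There is $\delta=\delta(\lambda,\Lambda)>0$ such that, in the notation of Lemma \ref{point},
\[
\int_{S_j\setminus S_{j+1}}|\nabla_ug|^{2+\delta}\,dx\le Ch_j^{-\delta/2}\qquad\text{for all }j\ge3 .
\]
\end{lem}

\begin{proof}
Let $\Phi=|\nabla_ug|$ and $h=h_{j+1}$, so that $64h<\bar h(y)$. For $1\le r\le2$ put
\[
A_r:=S_u(y,4rh)\setminus S_u(y,h/r).
\]
Then $A_1=S_j\setminus S_{j+1}$ and $A_2\subset S_{j-1}\setminus S_{j+2}$. By \eqref{oscg} and \eqref{energy},
\begin{equation}\label{L2}
\int_{A_2}\Phi^2\,dx\le C .
\end{equation}

\medskip\noindent
{\bf Step 1:} A level set inequality. Fix $1\le r<s\le2$ and let $\tau_0=c_1(s-r)^{p_1}h$. By Proposition \ref{sec}(c), if $c_1(\lambda,\Lambda)$ is small, then $S_u(x,\tau_0)\subset A_s$ for all $x\in A_r$, and $\bar h>\tau_0$ on $A_2$. Let $\Theta=4\theta_0^2$. For $x\in A_r$ and $0<\tau\le\tau_0$, set
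\[
a(x,\tau):=\fint_{S_u(x,\tau)}\Phi^2 .
\]
This is continuous in $\tau$ and tends to $\Phi(x)^2$ as $\tau\to0$. By \eqref{L2}, $a(x,\tau)\le C/\tau$. So there is $T=C\tau_0^{-1/2}$ such that $a(x,\tau)\le T^2$ whenever $\tau_0/(4\Theta)\le\tau\le\tau_0$.

Let $t>T$. For $x\in A_r\cap\{\Phi>t\}$, let $\tau_x$ be the largest $\tau\le\tau_0$ with $a(x,\tau)=t^2$. Then $4\Theta\tau_x<\tau_0$ and $a(x,4\Theta\tau_x)\le t^2$. Put $Q_x=S_u(x,4\tau_x)$. Lemma \ref{RH} gives $t^{q_0}|Q_x|\le C\int_{Q_x}\Phi^{q_0}$. Absorbing the part where $\Phi\le ct$, we get
\begin{equation}\label{stop}
t^{q_0}|Q_x|\le C\int_{Q_x\cap\{\Phi>ct\}}\Phi^{q_0}.
\end{equation}

Suppose that $z\in Q_x\cap Q_{x'}$ and $\tau_{x'}\le2\tau_x$. By Proposition \ref{sec}(d),
\[
Q_x\cup Q_{x'}\subset S_u(z,8\theta_0\tau_x)\subset S_u(x,4\Theta\tau_x).
\]
Vitali's selection therefore yields countably many disjoint $Q_{x_i}$ such that the sections $S_u(x_i,4\Theta\tau_{x_i})$ cover $A_r\cap\{\Phi>t\}$. By the volume estimates and \eqref{stop},
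\begin{equation}\label{level}
\int_{A_r\cap\{\Phi>t\}}\Phi^2\le Ct^2\sum_i|Q_{x_i}|\le Ct^{2-q_0}\int_{A_s\cap\{\Phi>ct\}}\Phi^{q_0}\qquad(t>T).
\end{equation}

\medskip\noindent
{\bf Step 2:} Iteration. For $0<\delta\le1/p_1$, let $I(r)=\int_{A_r}\Phi^{2+\delta}\,dx$. Note that $I(2)<\infty$, since $\Phi$ is continuous on $\overline{A_2}$. Using \eqref{L2} for $t\le T$, \eqref{level} for $t>T$, and Fubini's theorem, we obtain
\[
I(r)=\delta\int_0^\infty t^{\delta-1}\int_{A_r\cap\{\Phi>t\}}\Phi^2\,dx\,dt\le CT^\delta+C\delta I(s),
\]
with $C$ independent of $\delta$. Fix $\delta$ with $C\delta\le1/2$. Then
\[
I(r)\le\tfrac12I(s)+C(s-r)^{-1/2}h^{-\delta/2}.
\]
Iterating along $r_i=2-2^{-i}$ gives $I(1)\le Ch^{-\delta/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We work in the setting of Remark \ref{red}.

\medskip\noindent
{\bf Step 1:} The Green's function of $\Omega$. Use the notation of Lemma \ref{point}. By \eqref{pt}, $g\le C$ in $\Omega\setminus S_3$. So \eqref{energy} gives $|\{|\nabla_ug|>t\}\setminus S_3|\le Ct^{-2}$. For $j\ge3$, the volume estimate and Lemma \ref{Meyers} give
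\[
|\{x\in S_j\setminus S_{j+1}:|\nabla_ug|>t\}|\le Ct^{-2}\min\big\{t^2h_j,\,(t^2h_j)^{-\delta/2}\big\}.
\]
Since $(h_j)$ is a geometric sequence, the sum of these minima is bounded independently of $t$ and $h_0$. Hence $|\{|\nabla_ug|>t\}|\le Ct^{-2}$. The pole was arbitrary, so the layer-cake formula yields
\begin{equation}\label{dual}
\int_E|\nabla_ug_\Omega(x,z)|\,dx\le C|E|^{1/2}\qquad\text{for all }z\in\Omega\text{ and measurable }E\subset\Omega .
\end{equation}

\medskip\noindent
{\bf Step 2:} The Green's function of $V$. Let $\omega_y$ be the $L_u$-harmonic measure of $V$ at $y$, a probability measure on $\p V$. For $x\in V$, the function $g_\Omega(\cdot,x)-g_V(\cdot,x)$ is a solution in $V$ with boundary values $g_\Omega(\cdot,x)$. Evaluating it at $y$ and using symmetry, we get
\[
g_V(x,y)=g_\Omega(x,y)-\int_{\p V}g_\Omega(x,z)\,d\omega_y(z).
\]
We may differentiate under the integral, because $D_xg_\Omega(x,z)$ is bounded for $z\in\p V$ and $x$ in a compact subset of $V$. By \eqref{dual} and Fubini's theorem, $\int_E|\nabla_ug_V(x,y)|\,dx\le2C|E|^{1/2}$ for all measurable $E\subset V$. The choice $E=\{|\nabla_ug_V(\cdot,y)|>t\}$ gives $t|E|^{1/2}\le2C$.
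\end{proof}

\section{Sharpness of the logarithm under a one-sided bound}\label{sec_ex}

In this section we prove Theorem \ref{thmC}. All constants $c,C$ here are absolute. The building block concentrates a fixed amount of the energy of the function $x_1$ on a small set.

\begin{lem}\label{lam}
For each $T\ge1$ there is $\psi_T\in C_c^\infty(B_1)$ such that $I+D^2\psi_T$ is positive definite, has determinant at least $1/2$, and equals $\diag(1/T,1+T)$ on a set of measure at least $c/T$.
\end{lem}

\begin{proof}
Choose a smooth $1$-periodic function $a$ with $a''\ge-1/4$ and with $a''=T$ on an interval of length $1/(16T)$. This is possible because the only constraint on $a''$ is that its mean vanish. Choose $\chi\in C_c^\infty(B_1;[0,1])$ equal to $1$ on $(0,1/2)^2$, and let $\varphi_1=\sigma^2\chi(x)a(x_2/\sigma)$. As $\sigma\to0$,
\[
I+D^2\varphi_1=\diag\big(1,1+\chi a''(x_2/\sigma)\big)+O(\sigma).
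\]
Fix $\sigma$ so small that this matrix is positive definite with determinant at least $1/2$, and equals $\diag(1,1+T)$ on a finite disjoint union $G$ of open coordinate rectangles with $|G|\ge c/T$.

Next choose a smooth $1$-periodic $b$ with $b''\ge1/T-1$, with equality on an interval of length $1/4$. Choose $\eta\in C_c^\infty(G;[0,1])$ equal to $1$ on the concentric rectangles of half the size, and let $\varphi_2=\tau^2\eta(x)b(x_1/\tau)$. In $G$, as $\tau\to0$,
\[
I+D^2(\varphi_1+\varphi_2)=\diag\big(1+\eta b''(x_1/\tau),1+T\big)+O(\tau).
\]
Here $1+\eta b''\ge1/T$, so the diagonal matrix has determinant greater than $1$. The error term vanishes in the smaller rectangles. Thus $\psi_T=\varphi_1+\varphi_2$ has the required properties for small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
{\bf Step 1:} The potential. Let $\kappa\in(0,1/10)$ be an absolute constant, fixed below. For $1\le j\le N$, let
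\[
z_j=(2^{-j},0),\qquad r_j=\kappa2^{-j},\qquad T_j=4^{N-j}.
\]
The balls $B_{2r_j}(z_j)$ are disjoint and lie in $B_{3/4}\setminus\{0\}$. Define
\[
u(x):=\frac{|x|^2}2+\sum_{j=1}^Nr_j^2\,\psi_{T_j}\Big(\frac{x-z_j}{r_j}\Big).
\]
Then $u$ is convex and $\det D^2u\ge1/2$. Since $Du$ maps $B_1$ onto itself, $m_u(B_1)=\pi$. Moreover, $D^2u=\diag(1/T_j,1+T_j)$ on a set $E_j\subset B_{r_j}(z_j)$ with $|E_j|\ge c\kappa^24^{-N}$.

\medskip\noindent
{\bf Step 2:} An approximate Green's function. Let $g_0=-\frac1{2\pi}\log|x|$, and let $P_j$ be its first-order Taylor polynomial at $z_j$. Take standard cutoffs $\zeta_j\in C_c^\infty(B_{2r_j}(z_j))$ equal to $1$ near $\overline{B_{r_j}(z_j)}$, and put
\[
\tilde g:=g_0+\sum_j\zeta_j(P_j-g_0),\qquad f_j:=\Delta\big(\zeta_j(P_j-g_0)\big).
\]
The function $f_j$ is supported in $A_j:=B_{2r_j}(z_j)\setminus B_{r_j}(z_j)$, has integral zero, and satisfies $|f_j|\le C4^j$. In $B_{r_j}(z_j)$ the function $\tilde g$ is affine, so $L_u\tilde g=0$ there. Outside these balls, $U=I$. Therefore $-L_u\tilde g=\delta_0-\sum_jf_j$.

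It follows that $w:=g_{B_1}(\cdot,0)-\tilde g$ is the smooth solution of $-L_uw=\sum_jf_j$ in $B_1$ with $w=0$ on $\p B_1$. Let $\mathcal E=\int_{B_1}UDw\cdot Dw\,dx$. The Poincar\'e inequality on the annuli $A_j$, where $U=I$, gives
\[
\mathcal E=\sum_j\int_{A_j}f_j\Big(w-\fint_{A_j}w\Big)\le C\sum_j4^jr_j^2\|Dw\|_{L^2(A_j)}\le C\kappa^2N^{1/2}\mathcal E^{1/2}.
\]
Hence $\int_{B_1}|\nabla_uw|^2\,dx\le2\mathcal E\le C\kappa^4N$.

\medskip\noindent
{\bf Step 3:} Conclusion. Let $t=2^N/(4\pi)$. On $E_j$ we have $D\tilde g=(-2^j/(2\pi),0)$, and so $|\nabla_u\tilde g|=T_j^{1/2}2^j/(2\pi)=2t$. Consequently,
\[
|\{|\nabla_ug_{B_1}(\cdot,0)|>t\}|\ge\sum_j|E_j|-|\{|\nabla_uw|\ge t\}|\ge(c\kappa^2-C\kappa^4)Nt^{-2}.
\]
Fixing $\kappa$ small completes the proof.
\end{proof}

\section{Maximum principles on arbitrary domains}\label{sec_max}

In this section we prove Theorem \ref{thmD}. The term $\mu$ in part (ii) is handled by splitting $\Omega$ according to the size of $\bar h$.

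\begin{lem}\label{pot}
Assume \eqref{two} and that $(\Omega,u)$ is regular. Let $0\le\mu\in L^n(\Omega)$ satisfy $\mu(S_u(z,s))\le M_0s^{\frac{n-2}2+\e}$ for all $z\in\Omega$ and $s>0$. Then for all $H>0$,
\[
\sup_{y\in\Omega}\int_{\{\bar h\le H\}}g_\Omega(x,y)\mu(x)\,dx\le C(n,\lambda,\Lambda,\e)M_0H^\e .
\]
\end{lem}

\begin{proof}
The function $\bar h(x)=\min_{\p\Omega}(u-\ell_x)$ is continuous, positive in $\Omega$, and tends to $0$ at $\p\Omega$. So $E=\{h/2\le\bar h\le h\}$ is a compact subset of $\Omega$ for each $h>0$. Let
\[
w(z):=\int_Eg_\Omega(x,z)\mu(x)\,dx,\qquad W:=\max_{\overline\Omega}w .
\]
It suffices to show that $W\le C(n,\lambda,\Lambda,\e)M_0h^\e$, and then to sum over $h=2^{-i}H$, $i\ge0$.

Assume that $W>0$. By the maximum principle in $\Omega\setminus E$, we have $W=w(y)$ for some $y\in E$. Let $Q=S_u(y,2\bar h(y))$. Write $w=w_1+w_2$, where $w_1$ and $w_2$ are the integrals over $E\cap Q$ and $E\setminus Q$. Then $L_uw_2=0$ in $Q$, $w_2\le W$, and $w_2=0$ on $\p\Omega$. Lemma \ref{kill} gives $w_2(y)\le\theta W$. By \eqref{pt},
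\[
(1-\theta)W\le w_1(y)\le Ch_0^{1-\frac n2}\mu(Q)+C\sum_{j\ge1}h_j^{1-\frac n2}\mu(S_j)\le CM_0\sum_{j\ge0}h_j^\e .
\]
Since $h_j\le4^{-j}h$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Fix $y\in V$. Take a smooth open set $V'$ with $y\in V'\Subset V$, and a convex $\Omega'$ with $V'\Subset\Omega'\Subset\Omega$. Let $g=g_{V'}(\cdot,y)$. The maximum principle, the representation formula and an integration by parts give
\[
v(y)-\max_{\p V'}v\le\int_{V'}g\,(\diver\F+\mu)\,dx\le\int_{V'}|\nabla_ug|\,|(D^2u)^{1/2}\F|\,dx+\int_{V'}g\mu^+\,dx .
\]
Recall that $\int|f_1f_2|\le C(p)\|f_1\|_{L^{p/(p-1),\infty}}\|f_2\|_{L^{p,1}}$ for $1<p<\infty$; see \cite{O}. In case (i), this inequality and Theorem \ref{thmA} bound both integrals on the right.

In case (ii), the first integral is bounded in the same way, using Theorem \ref{thmB} if $n=2$. For the second, use $g\le g_{\Omega'}(\cdot,y)$ and apply Lemma \ref{pot} in $\Omega'$ to $\mu^+\chi_{V'}$, with $H=\sup_V\bar h$. This is allowed because passing from $\Omega$ to $\Omega'$ can only decrease the sections and the function $\bar h$.

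In both cases we conclude by letting $V'$ increase to $V$.
\end{proof}

\begin{cor}\label{Har}
Let $n\ge2$ and assume \eqref{two}. Let $S=S_u(x_0,h)\Subset\Omega$ and $\F\in W^{1,n}_{\rm loc}(\Omega;\R^n)$. If $v\in W^{2,n}_{\rm loc}(S)\cap C(\overline S)$ is a nonnegative solution of $L_uv=\diver\F$ in $S$, then
\[
\sup_{S_u(x_0,h/2)}v\le C\Big(\inf_{S_u(x_0,h/2)}v+\|(D^2u)^{1/2}\F\|_{L^{n,1}(S)}\Big).
\]
\end{cor}

\begin{proof}
We argue as in \cite[Section 6]{GL}. Let $w$ solve $L_uw=\diver\F$ in $S$ with $w=0$ on $\p S$. Theorem \ref{thmD}(ii) gives $|w|\le C\|(D^2u)^{1/2}\F\|_{L^{n,1}(S)}$. Now apply Proposition \ref{sec}(e) to $v-w$, which is nonnegative by the maximum principle.
\end{proof}

\section{Global H\"older estimates with rough boundary data}\label{sec_H}

In this section we prove Theorem \ref{thmE}, and constants may depend on all the quantities listed there. Let $d(x)=\dist(x,\p\Omega)$. The following quantitative form of the strict convexity results in \cite{U,C} takes the place of boundary localization.

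\begin{lem}\label{height}
Under the assumptions of Theorem \ref{thmE}, there is $N=N(n,\gamma)>0$ such that
\[
|Du(x)|\le C/d(x),\qquad c\,d(x)^N\le\bar h(x)\le Cd(x)^{1/n}\qquad\text{for all }x\in\Omega .
\]
\end{lem}

\begin{proof}
Convexity and comparison with a paraboloid give $|u|\le C$, which implies the gradient bound. The upper bound for $\bar h$ is Aleksandrov's maximum principle, applied to $u-\ell_x-\bar h(x)$ in $S_u(x,\bar h(x))$.

Let $d=d(x)$ and $h=\bar h(x)$. The restriction of $u-\ell_x$ to $\p\Omega$ has $C^{1,\gamma}$ norm at most $C/d$. It attains its minimum $h>0$ at some point $z$, where its tangential gradient vanishes. Hence
\[
(u-\ell_x)(\xi)\le h+Cd^{-1}|\xi-z|^{1+\gamma}\qquad\text{for }\xi\in\p\Omega .
\]
Let $r=(hd)^{1/(1+\gamma)}\le C$ and $\Sigma=\p\Omega\cap B_r(z)$. Then $u-\ell_x\le Ch$ on $\Sigma$, and $\mathcal H^{n-1}(\Sigma)\ge cr^{n-1}$. By convexity, the open cone with vertex $x$ and base $\Sigma$ lies in $S_u(x,Ch)$. If $\nu$ is the outer unit normal to $\p\Omega$, the volume of this cone is
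\[
\frac1n\int_\Sigma(\xi-x)\cdot\nu(\xi)\,d\mathcal H^{n-1}(\xi)\ge c\,d\,r^{n-1}.
\]
With $k=\frac{n-1}{1+\gamma}$, Proposition \ref{sec}(a) gives $d^{1+k}h^k\le Ch^{n/2}$. The condition $\gamma>1-2/n$ means that $k<n/2$. The lower bound follows with $N=(1+k)/(n/2-k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
By linearity, assume that $\|\phi\|_{C^\alpha(\p\Omega)}+\|(D^2u)^{1/2}\F\|_{L^q(\Omega)}+M_0\le1$. For open $V\subset\Omega$ we then have
\begin{equation}\label{Fsmall}
\|(D^2u)^{1/2}\F\|_{L^{n,1}(V)}\le C|V|^{\frac1n-\frac1q}.
\end{equation}
Theorem \ref{thmD}(ii) and Lemma \ref{height} give $|v|\le C_1$ in $\Omega$.

\medskip\noindent
{\bf Step 1:} Estimates at the boundary. Let $z\in\p\Omega$, and let $B_R(z_0)\supset\Omega$ have $z$ on its boundary. The affine function $\ell(x)=(x-z)\cdot(z_0-z)/R$ satisfies $|x-z|^2\le2R\ell(x)$ in $\overline\Omega$. For $0<\delta<1$, let $V=\Omega\cap\{\ell<\delta\}$. Then $|V|\le C\delta$, and $\bar h\le C\delta^{1/n}$ in $V$ by Lemma \ref{height}. On $\p V$,
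\[
\pm(v-v(z))-2C_1\ell/\delta\le C\delta^{\alpha/2}.
\]
Since $L_u\ell=0$, Theorem \ref{thmD}(ii) and \eqref{Fsmall} give
\[
|v-v(z)|\le C\delta^a+2C_1\ell/\delta\quad\text{in }V,\qquad a:=\min\Big\{\frac\alpha2,\frac1n-\frac1q,\frac\e n\Big\}.
\]
Take $\delta=|x-z|^{1/2}$ when $|x-z|<1$, and use $|v|\le C_1$ otherwise. We obtain
\begin{equation}\label{bdry}
|v(x)-v(z)|\le C|x-z|^{a/2}\qquad\text{for all }x\in\Omega,\ z\in\p\Omega .
\end{equation}

\medskip\noindent
{\bf Step 2:} Estimates in the interior. We use the interior oscillation estimate in Step 1 of the proof of \cite[Theorem 6.2]{GL}; see also \cite{W,CWZ}. It gives $b=b(n,\lambda,\Lambda,q,\e)\in(0,1)$ such that, if $S_u(x,2H)\Subset\Omega$ and $0<h\le H$, then
\[
\osc_{S_u(x,h)}v\le C\Big(\frac hH\Big)^b\Big(\osc_{S_u(x,H)}v+H^{\frac{q-n}{2q}}\|(D^2u)^{1/2}\F\|_{L^q(S_u(x,H))}+M_0H^\e\Big).
\]
Take $H=\bar h(x)/4$ and write $d=d(x)$. By Lemma \ref{height} and $|v|\le C_1$, we get $\osc_{S_u(x,h)}v\le C(h/d^N)^b$ for all $h>0$.

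Let $x'\in\Omega$ and $\rho=|x-x'|>0$. If $\rho\le d/2$, the gradient bound in Lemma \ref{height} shows that $x'\in S_u(x,C\rho/d)$. Hence
\begin{equation}\label{inter}
|v(x)-v(x')|\le C(\rho/d^{N+1})^b .
\end{equation}
If $\rho>d/2$, then \eqref{inter} follows from $|v|\le C_1$.

\medskip\noindent
{\bf Step 3:} Conclusion. If $d^{N+1}\ge\rho^{1/2}$, then \eqref{inter} gives $|v(x)-v(x')|\le C\rho^{b/2}$. Otherwise, apply \eqref{bdry} to $x$ and to $x'$, with $z$ a boundary point nearest to $x$. This gives
\[
|v(x)-v(x')|\le C(d+\rho)^{a/2}\le C\rho^{\frac a{4(N+1)}}.
\]
The theorem follows with $\beta=\min\{b/2,\,a/(4N+4)\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste, Sobolev inequalities in disguise, \emph{Indiana Univ. Math. J.} 44 (1995).

\bibitem{Cab} X. Cabr\'e, Nondivergent elliptic equations on manifolds with nonnegative curvature, \emph{Comm. Pure Appl. Math.} 50 (1997).

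\bibitem{C} L. A. Caffarelli, A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity, \emph{Ann. of Math.} 131 (1990).

\bibitem{CG} L. A. Caffarelli and C. E. Guti\'errez, Properties of the solutions of the linearized Monge--Amp\`ere equation, \emph{Amer. J. Math.} 119 (1997).

\bibitem{Car} G. Carron, In\'egalit\'es isop\'erim\'etriques de Faber--Krahn et cons\'equences, \emph{S\'emin. Congr.} 1, Soc. Math. France, 1996.

\bibitem{CGLWZ} G. Cui, C. Gu, N. Q. Le, L. Wang and B. Zhou, Global H\"older estimates for linearized Monge--Amp\`ere equations in divergence form with applications to dual semigeostrophic equations and periodic homogenization, arXiv:2610.02071.

\bibitem{CWZ} G. Cui, L. Wang and B. Zhou, Local potential and H\"older estimates for the linearized Monge--Amp\`ere equation, arXiv:2511.03426.

\bibitem{DFS} G. De Philippis, A. Figalli and O. Savin, A note on interior $W^{2,1+\varepsilon}$ estimates for the Monge--Amp\`ere equation, \emph{Math. Ann.} 357 (2013).

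\bibitem{G} F. W. Gehring, The $L^p$-integrability of the partial derivatives of a quasiconformal mapping, \emph{Acta Math.} 130 (1973).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{GW} M. Gr\"uter and K.-O. Widman, The Green function for uniformly elliptic equations, \emph{Manuscripta Math.} 37 (1982).

\bibitem{GL} C. Gu and N. Q. Le, A Green's function approach to linearized Monge--Amp\`ere equations in divergence form and application to singular Abreu type equations, arXiv preprint, November 2025.

\bibitem{GH} C. E. Guti\'errez and Q. Huang, Geometric properties of the sections of solutions to the Monge--Amp\`ere equation, \emph{Trans. Amer. Math. Soc.} 352 (2000).

\bibitem{L16} N. Q. Le, Remarks on the Green's function of the linearized Monge--Amp\`ere operator, \emph{Manuscripta Math.} 149 (2016).

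\bibitem{Le24} N. Q. Le, \emph{Analysis of Monge--Amp\`ere equations}, Grad. Stud. Math. 240, Amer. Math. Soc., 2024.

\bibitem{LS} N. Q. Le and O. Savin, Boundary regularity for solutions to the linearized Monge--Amp\`ere equations, \emph{Arch. Ration. Mech. Anal.} 210 (2013).

\bibitem{M13} D. Maldonado, The Monge--Amp\`ere quasi-metric structure admits a Sobolev inequality, \emph{Math. Res. Lett.} 20 (2013).

\bibitem{M14} D. Maldonado, On the $W^{2,1+\varepsilon}$-estimates for the Monge--Amp\`ere equation and related real analysis, \emph{Calc. Var. Partial Differential Equations} 50 (2014).

\bibitem{M17} D. Maldonado, $W^{1,p}_\varphi$-estimates for Green's functions of the linearized Monge--Amp\`ere operator, \emph{Manuscripta Math.} 152 (2017).

\bibitem{Mo} C. Mooney, Some counterexamples to Sobolev regularity for degenerate Monge--Amp\`ere equations, \emph{Anal. PDE} 9 (2016).

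\bibitem{MS} S. M\"uller and V. \v Sver\'ak, Convex integration for Lipschitz mappings and counterexamples to regularity, \emph{Ann. of Math.} 157 (2003).

\bibitem{O} R. O'Neil, Convolution operators and $L(p,q)$ spaces, \emph{Duke Math. J.} 30 (1963).

\bibitem{RW} A. Rakshit and D. Wu, Geometric viewpoint of $L^\infty$ estimates for linearized Monge--Amp\`ere equations, arXiv:2610.23848.

\bibitem{S} O. Savin, Small perturbation solutions for elliptic equations, \emph{Comm. Partial Differential Equations} 32 (2007).

\bibitem{Sch} T. Schmidt, $W^{2,1+\varepsilon}$ estimates for the Monge--Amp\`ere equation, \emph{Adv. Math.} 240 (2013).

\bibitem{TW} G.-J. Tian and X.-J. Wang, A class of Sobolev type inequalities, \emph{Methods Appl. Anal.} 15 (2008).

\bibitem{U} J. Urbas, Regularity of generalized solutions of Monge--Amp\`ere equations, \emph{Math. Z.} 197 (1988).

\bibitem{W} L. Wang, Interior H\"older regularity of the linearized Monge--Amp\`ere equation, arXiv:2405.13297.

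\bibitem{WZ} L. Wang and B. Zhou, Interior $C^{1,\alpha}$ estimates for the linearized Monge--Amp\`ere equation in two dimensions, arXiv:2608.22180.

\end{thebibliography}
\end{document}
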